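\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,dsfont,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathds{1}}
\newcommand{\gS}{\mathfrak{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\tr}{\operatorname{Tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\hat}{\widehat}

\title[Scattering for the 2D Hartree equation]{A short proof of scattering for the 2D Hartree equation at positive density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lewin and Sabin proved that, in two dimensions, small perturbations of a homogeneous quantum gas $f(-\Delta)$ scatter under the Hartree flow. We give a short and self-contained proof of their theorem. The equation is solved as a quadratic fixed point problem in a space of Hilbert--Schmidt valued paths of finite quadratic variation. One bilinear estimate replaces both the Dyson expansion and the separate analysis of its second order term. The argument gives convergence in the Hilbert--Schmidt norm, under weaker assumptions on the interaction.
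\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This article gives a new proof of the main theorem of Lewin and Sabin in~\cite{LS2}. That theorem concerns the Hartree equation
\begin{equation}\label{eq:Hartree}
i\partial_t\gamma=\big[-\Delta+w*\rho_\gamma,\gamma\big],\qquad \gamma(0)=\gamma_0,
\end{equation}
for an operator $\gamma(t)$ on $L^2(\R^2)$. The function $\rho_\gamma(t,x)=\gamma(t,x,x)$ is the density, and $w$ is the pair interaction.

The Fourier multiplier $\gamma_f=f(-\Delta)$ has a constant density, so it is a stationary solution. It models a homogeneous gas with infinitely many particles. The standard examples are
\[
f(r)=\frac1{e^{(r-\mu)/\theta}+1},\qquad f(r)=\frac1{e^{(r-\mu)/\theta}-1}\ \ (\mu<0),\qquad f(r)=e^{-(r-\mu)/\theta},
\]
for the Fermi, Bose and Boltzmann gases at temperature $\theta>0$. The Cauchy problem near such states was studied in~\cite{LS1}. It is shown in~\cite{LS2} that a small perturbation $\gamma(t)-\gamma_f$ behaves at large times like a free evolution $e^{it\Delta}Q_\pm e^{-it\Delta}$.

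The proof in~\cite{LS2} expands the propagator of $-\Delta+w*\rho_\gamma$ in a Dyson series. The first order response of the gas is inverted. The terms of order three and higher are bounded by extending the wave operator estimates of Frank, Lewin, Lieb and Seiringer~\cite{FLLS}. The second order term escapes these estimates. It is computed explicitly and controlled by a new inequality of Hardy--Littlewood--Sobolev type, with a determinant in the denominator.

Dimensions $d\ge3$ were later treated by Chen, Hong and Pavlovi\'c~\cite{CHP}, by Hadama~\cite{Had}, and by Borie, Hadama and Sabin~\cite{BHS}. The last work avoids the Dyson series, but its authors explain that the second order term prevents their method from substantially improving the case $d=2$ \cite[Sec.~0.3]{BHS}. Collot and de Suzzoni~\cite{CdS} cover $d=2,3$ for a related equation on random fields. They also treat the second order term separately.

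Here we construct no propagator and make no expansion, so there is no second order term to isolate. We apply the contraction principle directly to Duhamel's formula. We use no result of~\cite{LS1,LS2}, and we include a short proof of the one Strichartz inequality that we need.

Section~\ref{sec:main} contains the statement and the idea of the proof. The linear response is studied in Section~\ref{sec:linear} and the nonlinear term in Section~\ref{sec:nonlinear}. The fixed point argument is in Section~\ref{sec:proof}.

\section{Main result}\label{sec:main}

We write $\|A\|_p=(\tr|A|^p)^{1/p}$ for the norm of the Schatten space $\gS^p$, also when $A$ acts between two different Hilbert spaces. The Fourier transform is the unitary one, so that $\hat{w*\phi}=2\pi\hat w\hat\phi$. We put $g(k)=f(|k|^2)$ and denote by $\check g$ its inverse Fourier transform.

\begin{theorem}[Scattering around a homogeneous gas]\label{thm:main}
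Let $f:\R_+\to\R$ satisfy
\begin{equation}\label{eq:f}
\int_0^\infty(1+r^{j/2})|f^{(j)}(r)|\,dr<\infty,\qquad j=0,\dots,4,
\end{equation}
and let $w\in L^1(\R^2)\cap L^2(\R^2)$ be real-valued. Assume that one of the following holds:
\begin{enumerate}
\item[(a)] $\|\check g\|_{L^1}\|\hat w\|_{L^\infty}<4\pi$;
\item[(b)] $f'<0$ a.e., $\hat w$ is real, and $\|\check g\|_{L^1}\|(\hat w)_-\|_{L^\infty}<4\pi$.
\end{enumerate}
Then there is $\epsilon_0>0$, depending only on $f$ and $w$, with the following property. If $\|\gamma_0-\gamma_f\|_{4/3}\le\epsilon_0$, then~\eqref{eq:Hartree} has a unique solution $\gamma\in\gamma_f+C^0(\R,\gS^2)$ such that $\rho_\gamma-\rho_{\gamma_f}\in L^2(\R\times\R^2)$. Moreover, there are $Q_\pm\in\gS^2$ such that
\begin{equation}\label{eq:scattering}
\lim_{t\to\pm\infty}\big\|\gamma(t)-\gamma_f-e^{it\Delta}Q_\pm e^{-it\Delta}\big\|_2=0.
\end{equation}
\end{theorem}

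This contains \cite[Thm.~1]{LS2}, and is stronger in three respects. There, $w$ belongs to $W^{1,1}(\R^2)\subset L^1\cap L^2$, condition (b) comes with an additional upper bound on $\hat w(0)$, and the convergence is in the weaker norm of $\gS^4$.

Let us say what is meant by a solution. Put $Q=\gamma-\gamma_f$ and $Q_0=\gamma_0-\gamma_f$. As in~\cite{LS2}, densities are defined by duality. We insert the cut-off $P_n=\1(-\Delta\le n)$ to give a meaning to the trace. A continuous $\gS^2$-valued path $Q$ has the density $\rho_Q\in L^2_{t,x}$ if
\begin{equation}\label{eq:density}
\iint W\rho_Q\,dx\,dt=\lim_{n\to\infty}\int\tr\big(P_nW(t)P_nQ(t)\big)\,dt
\end{equation}
for every test function $W(t,x)$. Equivalently, the diagonal of the kernel of $P_nQP_n$ tends to $\rho_Q$ as a distribution. The shape of the cut-off plays no role below.

For a multiplication operator $V(t)$, let $V^\sharp(t)=e^{-it\Delta}V(t)e^{it\Delta}$. The constant $w*\rho_{\gamma_f}$ drops out of the commutator in~\eqref{eq:Hartree}. In terms of $Y(t)=e^{-it\Delta}Q(t)e^{it\Delta}$, the equation thus means that
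\begin{equation}\label{eq:Duhamel}
Y=Q_0+\Lambda_V+N(V,Y),\qquad V=w*\rho_Q,
\end{equation}
where
\[
\Lambda_V(t)=-i\int_0^t[V^\sharp(s),\gamma_f]\,ds,\qquad
N(V,Y)(t)=-i\int_0^t[V^\sharp(s),Y(s)]\,ds.
\]
We write $\rho[Z]$ for the density of $e^{it\Delta}Z(t)e^{-it\Delta}$, so that $\rho_Q=\rho[Y]$.

We work on $\Omega=[0,T]\times\R^2$ with $T<\infty$. \emph{Constants never depend on $T$.} A function on $\Omega$ is called a \emph{potential} if it belongs to $L^2_t(L^2_x\cap L^\infty_x)$. If $\phi\in L^2(\Omega)$, then $w*\phi$ is a potential and $\|w*\phi\|_{L^2}\le2\pi\|\hat w\|_{L^\infty}\|\phi\|_{L^2}$. For a potential $V$, both integrals above converge absolutely in $\gS^2$, since $\|V(s)\gamma_f\|_2=(2\pi)^{-1}\|V(s)\|_{L^2}\|g\|_{L^2}$. The $L^\infty_x$ norm serves only to justify manipulations of this kind, and it enters none of the final bounds.

\medskip

The idea of the proof is as follows. For $V\in L^2_{t,x}$, the operator $\int V^\sharp dt$ lies in $\gS^4$. Its commutator with $\gamma_f$ is better: it lies in $\gS^2$. We therefore look for $Y$ in $\gS^2$. Testing the density of $N(V,Y)$ against $W$ produces traces of the form
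\[
\tr\int_0^TX(s)V^\sharp(s)Y(s)\,ds,\qquad X(s)=\int_s^TW^\sharp(t)\,dt\in\gS^4.
\]
If $X$ and $Y$ were constant in time, H\"older's inequality would bound them, because
\[
\tfrac14+\tfrac14+\tfrac12=1.
\]
We show that finite quadratic variation is as good as being constant. The relevant Banach space $\cV^p$ consists of the continuous paths $Y:[0,T]\to\gS^p$ for which
\[
\|Y\|_{\cV^p}=\|Y(0)\|_p+\sup_{t_0<\dots<t_J}\Big(\sum_j\|Y(t_j)-Y(t_{j-1})\|_p^2\Big)^{1/2}<\infty.
\]
Note that a bound $\|Y(t)-Y(s)\|_p\le\|V\|_{L^2([s,t]\times\R^2)}$ for all $s<t$ implies that the supremum is at most $\|V\|_{L^2}$.

Most of the ingredients have antecedents.
\begin{itemize}
\item Inverting the linear response before iterating is the scheme of~\cite{LS2}. Taking the state and the density as a pair of unknowns is done in~\cite{CdS}.
\item The bound~\eqref{eq:HS} is a commutator version of the Hilbert--Schmidt estimate of \cite[Thm.~3.1]{CHP}. The commutator supplies the low frequency cancellation which~\cite{LS2,CdS} extract from the second order term.
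\item Quadratic variation spaces are a standard tool for dispersive equations~\cite{KT,HHK}. Lemma~\ref{lem:transfer} is a Schatten version of their transfer principle, and its dyadic splitting is that of Christ and Kiselev~\cite{CK}.
\item Factoring through $L^2_{t,x}$ comes from Frank and Sabin~\cite{FS}. It is combined with Christ--Kiselev lemmas in Schatten spaces in~\cite{Had,BHS}.
\end{itemize}
What appears to be new is the bilinear estimate of Proposition~\ref{prop:bilinear}, together with the observation that it closes the problem.

\section{Linear response theory}\label{sec:linear}

Assumption~\eqref{eq:f} implies that $f\in C^3([0,\infty))$, with $f$ and $f'$ bounded and integrable. It also implies that $g$ and
\[
\Delta^2g(k)=16\big(2f''+4rf'''+r^2f''''\big)\big|_{r=|k|^2}
\]
belong to $L^1(\R^2)$. Hence $|\check g(x)|\le C(1+|x|)^{-4}$. In particular, $\check g\in L^1$ and $g\in H^1$. The function $\check g$ is real and radial, and we write $\check g(r)$ for its value at $|x|=r$.

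\subsection{Computation of the response}

\begin{proposition}[Linear response]\label{prop:response}
For every potential $V$ and $0\le s<t\le T$,
\begin{equation}\label{eq:HS}
\|\Lambda_V(t)-\Lambda_V(s)\|_2\le(4\pi)^{-1/2}\|\nabla g\|_{L^2}\|V\|_{L^2([s,t]\times\R^2)}.
\end{equation}
For $\phi\in L^2(\Omega)$ we have $\rho[\Lambda_{w*\phi}]=-\cL\phi$, where
\begin{equation}\label{eq:L}
\hat{\cL\phi}(t,k)=2\hat w(k)\int_0^t\sin(\tau|k|^2)\,\check g(2\tau|k|)\,\hat\phi(t-\tau,k)\,d\tau.
\end{equation}
\end{proposition}

\begin{proof}
In Fourier space, the kernel of $\Lambda_V(t)-\Lambda_V(s)$ at $(\ell+k/2,\ell-k/2)$ is
\begin{equation}\label{eq:kernel}
\frac i{2\pi}\,G(k,\ell)\int_s^te^{2i\tau k\cdot\ell}\,\hat V(\tau,k)\,d\tau,\qquad G(k,\ell)=g(\ell+k/2)-g(\ell-k/2).
\end{equation}
Fix $k\ne0$ and write $\ell=(u,v)$ in orthonormal coordinates with the first axis along $k$. Then $G$ is the integral of $\partial_ug$ over a segment of length $|k|$. The Cauchy--Schwarz inequality gives
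\[
\int_\R|G(k,\ell)|^2\,dv\le|k|\,\|\nabla g\|_{L^2}^2\qquad\text{for every }u.
\]
The time integral in~\eqref{eq:kernel} does not depend on $v$, and Plancherel's theorem gives
\[
\int_\R\Big|\int_s^te^{2i\tau|k|u}\,\hat V(\tau,k)\,d\tau\Big|^2du=\frac\pi{|k|}\int_s^t|\hat V(\tau,k)|^2\,d\tau.
\]
The factors $|k|$ cancel, and integrating over $k$ yields~\eqref{eq:HS}.

The kernel of $e^{it\Delta}\Lambda_V(t)e^{-it\Delta}$ is~\eqref{eq:kernel} with $s=0$, multiplied by $e^{-2itk\cdot\ell}$. Since $g\in L^1$, dominated convergence removes the cut-off in~\eqref{eq:density}. The Fourier transform of the density is then $(2\pi)^{-1}$ times the integral of this kernel over $\ell$. Formula~\eqref{eq:L} follows from $\hat V=2\pi\hat w\hat\phi$ and
\[
\int_{\R^2}G(k,\ell)\,e^{-2i\tau k\cdot\ell}\,d\ell=4\pi i\sin(\tau|k|^2)\,\check g(2\tau|k|).
\]
Finally, $|\sin y|\le|y|$ shows that
\begin{equation}\label{eq:R}
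2\int_0^\infty\big|\sin(\tau|k|^2)\,\check g(2\tau|k|)\big|\,d\tau\le\frac12\int_0^\infty r|\check g(r)|\,dr=\frac{\|\check g\|_{L^1}}{4\pi}=:R.
\end{equation}
Thus $\cL$ is bounded on $L^2$, by Young's inequality in time.
\end{proof}

\subsection{Invertibility}

Formula~\eqref{eq:L} and the bound~\eqref{eq:R} are those of \cite[Prop.~1]{LS2}. To invert $1+\cL$ we use the classical argument of Penrose~\cite{Pen}, based on the marginal of $g$. Versions for the Hartree equation can be found in~\cite{You,Smi,BHS}.

\begin{proposition}[Penrose stability]\label{prop:Penrose}
Under \textup{(a)} or \textup{(b)}, the operator $1+\cL$ is invertible on $L^2(\Omega)$, and its inverse is bounded uniformly in $T$.
\end{proposition}

\begin{proof}
Consider first $\cL$ on $L^2(\R_+\times\R^2)$. Taking the Laplace transform in $t$ and setting $r=2\tau|k|$, we see that $\cL$ becomes multiplication by $\hat w(k)M\big(\frac z{2|k|},\frac{|k|}2\big)$, where
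\[
M(\zeta,\kappa)=\int_0^\infty e^{-\zeta r}h_\kappa(r)\,dr,\qquad h_\kappa(r)=\frac{\sin(\kappa r)}{2\kappa}\,\check g(r),\qquad h_0(r)=\frac r2\,\check g(r),
\]
for $\Re\zeta\ge0$ and $\kappa\ge0$. We claim that
\begin{equation}\label{eq:Penrose}
\delta:=\inf_{k,\zeta,\kappa}|1+\hat w(k)M(\zeta,\kappa)|>0.
\end{equation}
This implies the proposition. Indeed, the Laplace transform maps $L^2(\R_+)$ isometrically, up to a constant, onto the Hardy space of $\{\Re z>0\}$ \cite[Thm.~19.2]{Rud}. The reciprocal of the multiplier of $1+\cL$ is analytic in $z$ and bounded by $1/\delta$. It therefore defines an inverse of norm at most $1/\delta$. Both $1+\cL$ and this inverse commute with forward translations in time, so they preserve the functions that vanish on $\Omega$. Hence they pass to the quotient, which is $L^2(\Omega)$.

Since $|M|\le R$, the claim is immediate under (a). Assume (b). By dominated convergence, $\kappa\mapsto h_\kappa$ is continuous from $[0,\infty]$ to $L^1(\R_+)$, with $h_\infty=0$. By the Riemann--Lebesgue lemma, $M$ is continuous and tends to $0$ as $|\zeta|+\kappa\to\infty$. So the set $\Sigma=\{0\}\cup\operatorname{Ran}M$ is compact. We show below that $M$ takes no negative real value, so that $\Sigma\cap\R\subset[0,R]$. As $R\|(\hat w)_-\|_{L^\infty}<1$, the function $1+\lambda\sigma$ then has no zero on the compact set
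\[
-\|(\hat w)_-\|_{L^\infty}\le\lambda\le\|\hat w\|_{L^\infty},\qquad\sigma\in\Sigma.
\]
This gives~\eqref{eq:Penrose}.

It remains to exclude negative values. Consider the marginal
\[
F(u)=\int_\R g(u,v)\,dv=\int_0^\infty f(u^2+r)\,r^{-1/2}\,dr.
\]
It is even, bounded and integrable. Since $f,f'\in L^1\cap L^\infty$ and $f'<0$ a.e., it is $C^1$, with $F'(u)<0$ for $u>0$. Therefore
\[
\psi_\kappa(u)=\frac{F(u-\kappa)-F(u+\kappa)}{2\kappa},\qquad\psi_0=-F',
\]
are odd, continuous, integrable, and positive for $u>0$. From the identity $2\pi\check g(r)=\int_\R F(u)\cos(ur)\,du$ we obtain
\begin{equation}\label{eq:sine}
h_\kappa(r)=\frac1{2\pi}\int_0^\infty\psi_\kappa(u)\sin(ur)\,du.
\end{equation}
For $\Re\zeta>0$ this gives
\[
M(\zeta,\kappa)=\frac1{2\pi}\int_0^\infty\frac{u\,\psi_\kappa(u)}{u^2+\zeta^2}\,du.
\]
This number is positive if $\zeta$ is real. Otherwise $\Im\zeta^2\ne0$, and it is not real. By continuity, $M(0,\kappa)\ge0$. Finally, for real $y\ne0$, inverting the sine transform~\eqref{eq:sine} gives $\Im M(iy,\kappa)=-\psi_\kappa(y)/4\ne0$.
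\end{proof}

The case $\kappa=0$ explains why no upper bound on $\hat w(0)$ is needed in (b), contrary to a remark in \cite[Sec.~2]{LS2}. The Lindhard function does have limits with negative real part at the origin, but these limits are not real.

\section{The nonlinear term}\label{sec:nonlinear}

\subsection{The Strichartz inequality in 2D}

The next lemma is a special case of \cite[Thm.~2]{FLLS}. The proof is a shortened form of the original one, adapted to these exponents.

\begin{lemma}[Strichartz inequality]\label{lem:Strichartz}
For every potential $V$,
\[
\Big\|\int_0^TV^\sharp(t)\,dt\Big\|_4\le C\|V\|_{L^2}.
\]
\end{lemma}

\begin{proof}
We may assume that $V$ is real. Write $V_j=V^\sharp(t_j)$, $v_j=\|V(t_j)\|_{L^2}$ and $t_{ij}=|t_i-t_j|$. The kernel of $e^{it\Delta}$ has modulus $(4\pi|t|)^{-1}$, so
\[
\|V_iV_j\|_2=\frac{v_iv_j}{4\pi t_{ij}}.
\]
Recall that $\tr(AB)=\tr(BA)$ whenever $A,B$ are bounded and both products are trace class \cite[Cor.~3.8]{Sim}. For distinct times, $|\tr(V_1V_2V_3V_4)|$ is thus bounded both by $\|V_1V_2\|_2\|V_3V_4\|_2$ and by $\|V_2V_3\|_2\|V_4V_1\|_2$. Take the geometric mean of these bounds, and then use $2xy\le x^2+y^2$:
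\[
|\tr(V_1V_2V_3V_4)|\le\frac{v_1v_2v_3v_4}{\sqrt{t_{12}t_{23}t_{34}t_{41}}}
\le\frac{v_1^2v_3^2\sqrt{t_{13}/t_{24}}+v_2^2v_4^2\sqrt{t_{24}/t_{13}}}{2\sqrt{t_{12}t_{23}t_{34}t_{41}}}.
\]
By translation and scaling, for all $t_1\ne t_3$,
\[
\iint_{\R^2}\frac{\sqrt{t_{13}/t_{24}}}{\sqrt{t_{12}t_{23}t_{34}t_{41}}}\,dt_2\,dt_4=\iint_{\R^2}\frac{\chi(x)\chi(y)}{|x-y|^{1/2}}\,dx\,dy=:c,
\]
where $\chi(x)=|x(1-x)|^{-1/2}$. The Hardy--Littlewood--Sobolev inequality \cite[Thm.~4.3]{LL} gives $c\le C\|\chi\|_{L^{4/3}(\R)}^2<\infty$. The second term is symmetric to the first, so $\int|\tr(V_1V_2V_3V_4)|\,dt_1\cdots dt_4\le c\|V\|_{L^2}^4$.

Now let $A=\int_0^TV^\sharp dt$ and $B_\epsilon=\iint_{t_{12}>\epsilon}V_1V_2\,dt_1\,dt_2$. The latter integral converges absolutely in $\gS^2$, and $B_\epsilon$ is self-adjoint. Hence $\|B_\epsilon\|_2^2=\tr B_\epsilon^2\le c\|V\|_{L^2}^4$. As $\epsilon\to0$, we have $B_\epsilon\to A^2$ in operator norm. Therefore $\|A\|_4^4=\|A^2\|_2^2\le c\|V\|_{L^2}^4$.
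\end{proof}

\subsection{Paths of finite quadratic variation}

Let $a$ be a function such that $|a|^2$ is a potential, and let $Y$ be a bounded, piecewise continuous path of operators. Define
\[
\Gamma_a[Y]:L^2(\R^2)\to L^2(\Omega),\qquad(\Gamma_a[Y]u)(t)=a(t)\,e^{it\Delta}Y(t)u.
\]
Its operator norm is at most $\|a\|_{L^2_tL^\infty_x}\sup_t\|Y(t)\|$, and
\begin{equation}\label{eq:factor}
\Gamma_a[X^*]^*\,\Gamma_b[Y]=\int_0^TX(t)\,(\bar ab)^\sharp(t)\,Y(t)\,dt.
\end{equation}
Taking $X=Y=1$ and $b=a$, Lemma~\ref{lem:Strichartz} gives
\begin{equation}\label{eq:S8}
\|\Gamma_a[1]\|_8\le C\|a\|_{L^4}.
\end{equation}

\begin{lemma}[Transfer to time-dependent operators]\label{lem:transfer}
Let $2\le p<\infty$ and $1/q=1/8+1/p$. Then, for all $Y\in\cV^p$,
\[
\|\Gamma_a[Y]\|_q\le C\|a\|_{L^4}\|Y\|_{\cV^p}.
\]
\end{lemma}

\begin{proof}
Normalize $\|a\|_{L^4}=1$. The function
\[
\mu(t)=\frac t{2T}+\frac12\int_0^t\|a(s)\|_{L^4}^4\,ds
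\]
is an increasing homeomorphism from $[0,T]$ onto $[0,1]$. For $m\ge0$, the times $t_j=\mu^{-1}(j2^{-m})$ cut $[0,T)$ into $2^m$ intervals $I_j=[t_j,t_{j+1})$, which satisfy
\[
\|a\1_{I_j}\|_{L^4}^4\le2^{1-m},\qquad|I_j|\le2^{1-m}T.
\]
Let $Y_m$ be the step function equal to $Y(t_j)$ on $I_j$. Then $Y_0=Y(0)$, and $Y_m\to Y$ uniformly. Hence, in operator norm,
\begin{equation}\label{eq:telescope}
\Gamma_a[Y]=\Gamma_a[1]\,Y(0)+\sum_{m\ge1}\Gamma_a[Y_m-Y_{m-1}].
\end{equation}

Fix $m\ge1$. On $I_j$, the difference $Y_m-Y_{m-1}$ is a constant $D_j$, equal to $Y(t_j)-Y(t_{j-1})$ for odd $j$ and to $0$ for even $j$. So $\Gamma_a[Y_m-Y_{m-1}]=\mathbf{A}\mathbf{D}$, where $\mathbf{D}u=(D_ju)_j$ and $\mathbf{A}$ is the block diagonal operator
\[
\mathbf{A}=\bigoplus_j\Gamma_{a\1_{I_j}}[1]:\ \bigoplus_jL^2(\R^2)\longrightarrow\bigoplus_jL^2(I_j\times\R^2)=L^2(\Omega).
\]
By~\eqref{eq:S8}, and by the triangle inequality in $\gS^{p/2}$,
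\begin{align*}
\|\mathbf{A}\|_8^8&=\sum_j\|\Gamma_{a\1_{I_j}}[1]\|_8^8\le C\,2^m\,2^{-2m},\\
\|\mathbf{D}\|_p^2&=\Big\|\sum_jD_j^*D_j\Big\|_{p/2}\le\sum_j\|D_j\|_p^2\le\|Y\|_{\cV^p}^2.
\end{align*}
By H\"older's inequality, the $m$-th term of~\eqref{eq:telescope} has $\gS^q$ norm at most $C2^{-m/8}\|Y\|_{\cV^p}$. The first term is at most $C\|Y(0)\|_p$. Summing over $m$ proves the lemma.
\end{proof}

\subsection{The bilinear estimate}

\begin{proposition}[Bilinear estimate]\label{prop:bilinear}
Let $V$ be a potential, $Y\in\cV^2$ and $Q_0\in\gS^{4/3}$. Then $Z=Q_0+N(V,Y)$ satisfies
\begin{equation}\label{eq:increments}
\|Z(t)-Z(s)\|_{4/3}\le C\|V\|_{L^2([s,t]\times\R^2)}\|Y\|_{\cV^2}
\end{equation}
for $0\le s<t\le T$. Moreover, $\rho[Z]$ exists and
\begin{equation}\label{eq:bilinear}
\|Z\|_{\cV^2}+\|\rho[Z]\|_{L^2}\le C\big(\|Q_0\|_{4/3}+\|V\|_{L^2}\|Y\|_{\cV^2}\big).
\end{equation}
\end{proposition}

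\begin{proof}
Write $V=ab$ with $a=|b|=|V|^{1/2}$, so that $\|a\|_{L^4}\|b\|_{L^4}=\|V\|_{L^2}$. By~\eqref{eq:factor},
\[
\int_s^tV^\sharp Y\,d\tau=\Gamma_{a\1_{[s,t]}}[1]^*\,\Gamma_{b\1_{[s,t]}}[Y].
\]
We bound the first factor in $\gS^8$ by~\eqref{eq:S8}, and the second in $\gS^{8/5}$ by Lemma~\ref{lem:transfer}. Their product is in $\gS^{4/3}$. The other half of the commutator is the adjoint of a term of the same form. This proves~\eqref{eq:increments}, and also the bound on $\|Z\|_{\cV^2}$ since $\|\cdot\|_2\le\|\cdot\|_{4/3}$.

For the density, let $W\in C_c^\infty(\R\times\R^2)$ and put
\[
X(s)=\int_s^TW^\sharp(t)\,dt,\qquad X_n=P_nXP_n.
\]
Lemma~\ref{lem:Strichartz}, applied to the functions $W\1_{[s,t]}$, shows that
\[
\|X_n\|_{\cV^4}\le\|X\|_{\cV^4}\le C\|W\|_{L^2}.
\]
The operators $P_nW^\sharp P_n$, $X_n$ and $Y$ are Hilbert--Schmidt, with bounded norms on $[0,T]$ for fixed $n$. We may therefore use Fubini's theorem and the cyclicity of the trace. Together with~\eqref{eq:factor}, they give
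\begin{align*}
\int_0^T&\tr\big(P_nW^\sharp P_nZ\big)\,dt\\
&=\tr\big(X_n(0)Q_0\big)-i\tr\int_0^T\big(X_nV^\sharp Y-YV^\sharp X_n\big)\,ds\\
&=\tr\big(X_n(0)Q_0\big)-i\tr\big(\Gamma_a[X_n^*]^*\,\Gamma_b[Y]\big)+i\tr\big(\Gamma_a[Y^*]^*\,\Gamma_b[X_n]\big).
\end{align*}
The first trace pairs $\gS^4$ with $\gS^{4/3}$. By Lemma~\ref{lem:transfer} with $p=4$ and $p=2$, the other two pair $\gS^{8/3}$ with $\gS^{8/5}$. The sum is therefore bounded by
\[
C\|W\|_{L^2}\big(\|Q_0\|_{4/3}+\|V\|_{L^2}\|Y\|_{\cV^2}\big).
\]
As $n\to\infty$, the operator $X_n(0)$ converges strongly, and so do $\Gamma_a[X_n^*]$ and $\Gamma_b[X_n]$ by dominated convergence. They stay bounded in $\gS^4$ and $\gS^{8/3}$ respectively, so they converge weakly in these spaces. Thus the limit in~\eqref{eq:density} exists. It is linear in $W$ and obeys the same bound, and the Riesz representation theorem gives~\eqref{eq:bilinear}.
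\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\subsection*{Existence on $[0,T]$}
Let $E_T=\cV^2\times L^2(\Omega)$, with the sum of the two norms. For $Z\in\cV^2$ such that $\rho[Z]$ exists, define
\[
\phi_Z=(1+\cL)^{-1}\rho[Z],\qquad\cS(Z)=\big(Z+\Lambda_{w*\phi_Z},\,\phi_Z\big).
\]
The map $\cS$ is linear. By Propositions~\ref{prop:response} and~\ref{prop:Penrose},
\[
\|\cS(Z)\|_{E_T}\le C\big(\|Z\|_{\cV^2}+\|\rho[Z]\|_{L^2}\big).
\]
If $Y=Z+\Lambda_{w*\phi}$, then $\rho[Y]=\rho[Z]-\cL\phi$, and this equals $\phi$ exactly when $\phi=\phi_Z$. Hence $\xi=(Y,\phi)\in E_T$ solves~\eqref{eq:Duhamel} with $\rho[Y]=\phi$ if and only if
\begin{equation}\label{eq:fixed}
\xi=\cS(Q_0)+\cB(\xi,\xi),\qquad\cB\big((Y,\phi),(Y',\phi')\big)=\cS\big(N(w*\phi,Y')\big).
\end{equation}
The map $\cB$ is bilinear. By Proposition~\ref{prop:bilinear}, there is $K\ge1$, depending only on $f$ and $w$, such that
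\begin{equation}\label{eq:K}
\|\cS(Q_0)\|_{E_T}\le K\|Q_0\|_{4/3},\qquad\|\cB(\xi,\xi')\|_{E_T}\le K\|\xi\|_{E_T}\|\xi'\|_{E_T}.
\end{equation}
Take $\epsilon_0=1/(8K^2)$ and $\eta=1/(4K)$. Then $K\epsilon_0+K\eta^2=3\eta/4$ and $2K\eta=1/2$. So the right side of~\eqref{eq:fixed} is a contraction of the closed ball of radius $\eta$ in $E_T$, and it has exactly one fixed point there.

\subsection*{Uniqueness}
Let $Q\in C^0([0,T],\gS^2)$ be any solution with $\rho_Q\in L^2(\Omega)$. By~\eqref{eq:Duhamel}, the path $Y$ is absolutely continuous in $\gS^2$. Hence $\xi=(Y,\rho_Q)$ belongs to $E_\tau$ for every $0<\tau\le T$, and $\nu(\tau)=\|\xi\|_{E_\tau}$ is continuous in $\tau$. Its limit at $0$ is $\|Q_0\|_2\le\epsilon_0<\eta$. By~\eqref{eq:fixed} and~\eqref{eq:K} on $[0,\tau]$,
\[
\nu(\tau)\le K\epsilon_0+K\nu(\tau)^2,
\]
which excludes the value $\nu(\tau)=\eta$. So $\nu(T)<\eta$, and $\xi$ is the fixed point found above.

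\subsection*{Scattering}
By uniqueness, the solutions for different $T$ agree. They define a solution on $\R_+$ with $\|\rho_Q\|_{L^2(\R_+\times\R^2)}\le\eta$, and with $\|Y\|_{\cV^2}\le\eta$ on every $[0,T]$. From~\eqref{eq:HS} and~\eqref{eq:increments} we get
\[
\|Y(t)-Y(s)\|_2\le C\|\rho_Q\|_{L^2([s,t]\times\R^2)},
\]
which tends to $0$ as $s,t\to\infty$. Thus $Y(t)$ has a limit $Q_+$ in $\gS^2$. This is~\eqref{eq:scattering} at $+\infty$.

Since $w$ and $\check g$ are real, the equation is invariant under reversing time and taking the complex conjugate of the kernel of $Q$. This gives the same conclusions on $\R_-$. Our computations of densities did not require the test functions to vanish at $t=0$, so the two halves form a solution on $\R$. Theorem~\ref{thm:main} is proved.\qed

\end{document}
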